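# The Coase conjecture for a buyer whose value follows a Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller without commitment power makes frequent offers to a buyer whose flow value for a durable good is private and follows a finite, stochastically monotone Markov chain. Every flow value exceeds the seller's cost. We ask whether delay vanishes in all perfect Bayesian equilibria, uniformly over priors whose weight on the lowest state is bounded below. We prove that this form of the Coase conjecture holds if and only if the lowest state is absorbing. For every irreducible chain, however slow, and every prior of full support, there are equilibria whose delay and markup do not vanish, alongside an equilibrium with the Coasian outcome. If the seller must attribute every unexpected rejection to the lowest state, the conjecture holds for slow chains and fails for fast irreducible ones, with explicit bounds on both sides. The proofs rest on an inequality for the level sets of the buyer's survival process.

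**Keywords:** Coase conjecture; durable-good monopoly; bargaining with evolving private information; randomized stopping.

**Mathematics Subject Classification (2020):** 91B26, 91A27, 60G40, 60J27.

## 1 Introduction

This paper determines when the Coase conjecture remains true if the buyer's private value changes during bargaining.

A seller owns one unit of a durable good, which is worthless to her. A buyer privately observes a continuous-time Markov chain $X$ on $\{0,\dots,d\}$, $d\ge1$, with generator $Q$ and initial law $\mu$. Both players discount at rate $r>0$. Once the buyer owns the good he receives the flow $r\,w_{X_t}$, where

$$0<w_0<w_1<\dots<w_d .$$

His valuation in state $i$ is therefore

$$v_i=\mathbb E\Big[\int_0^\infty re^{-rt}w_{X_t}\,dt\;\Big|\;X_0=i\Big].$$

The inequality $w_0>0$ is the *gap* condition. It says that immediate trade is strictly efficient in every state.

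At each time $n\Delta$, $n=0,1,\dots$, a public random signal is drawn, the seller offers a price $p_n$, and the buyer accepts or rejects. Let $\delta=e^{-r\Delta}$ and let $\tau$ be the date of acceptance. The payoffs of the seller and the buyer are

$$\mathbb E[\delta^\tau p_\tau]\qquad\text{and}\qquad \mathbb E\big[\delta^\tau(v_{X_{\tau\Delta}}-p_\tau)\big].$$

Coase [4] conjectured that a seller who can revise her price quickly will trade at once, at the lowest relevant price. To formalize the first assertion, set

$$\mathsf d(\Delta,\ell)=\sup\ \mathbb E[1-\delta^\tau],$$

where the supremum is over all priors with $\mu_0\ge\ell$ and all perfect Bayesian equilibria. We say that *the Coase conjecture holds* if

$$\lim_{\Delta\to0}\mathsf d(\Delta,\ell)=0\qquad\text{for every }\ell\in(0,1].\tag{1.1}$$

The answer is governed by $q=-Q_{00}$, the rate at which the buyer leaves the lowest state.

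**Literature review.** For constant values, Fudenberg, Levine and Tirole [8] and Gul, Sonnenschein and Wilson [10] proved the conjecture in the gap case for all equilibria, with no restriction on beliefs after unexpected rejections. Their arguments use the fact that every posterior is a truncation of the prior, which is lost when values move. Without a gap, Ausubel and Deneckere [2] sustain high profits by using a Coasian equilibrium as a punishment. Conlisk, Gerstner and Sobel [5] and Sobel [18] obtain periodic sales when new buyers with constant values keep arriving.

Privately changing values are studied by Biehl [3] in two periods, and by Garrett [9] when the seller can commit. The closest work we know is that of Deb [7]. He treats a model without commitment in which shocks arrive at Poisson times and the buyer can purchase only upon receiving one. Our buyer can accept at every date, so the trading friction disappears as $\Delta\to0$. Ortner lets the seller's cost evolve, publicly in [15] and privately in [16]. Libgober and Mu [13] show that a suitably chosen process of buyer learning can support a non-Coasian equilibrium despite a gap. Thus isolated failures with evolving information are known. We know of no earlier characterization of the Markov value processes for which the conjecture holds, and no construction of a Coasian equilibrium for a general class of them.

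**Our contributions.** The chain is assumed stochastically monotone throughout.

(i) The Coase conjecture (1.1) holds if and only if $q=0$ (Theorem 5.2).

(ii) Suppose that state $0$ is recurrent, or that $q(w_d-w_0)<rw_0$. For every prior with $\mu_0>0$ there is an equilibrium with delay $O(\Delta)$ and profit $w_0+O(\Delta)$ (Theorem 4.2).

(iii) Under the same hypothesis, if $q>0$, the conjecture fails at every such prior. There are constants $t_*>0$ and $z_+>z_->w_0$, independent of the prior, with the following property. For small $\Delta$, trade at any offer time in $[0,t_*]$ and at any price in $[z_-,z_+]$ is an equilibrium outcome (Theorem 5.2).

(iv) Call an equilibrium *pessimistic* if the seller attributes each unexpected rejection to state $0$. If $3qw_d\le rw_0$, all pessimistic equilibria are Coasian (Theorem 6.1). If state $0$ is recurrent and $(Qw)_0>rw_0$, some are not. For an irreducible chain and a small gap, the seller can even hold a high price forever (Theorem 6.2).

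The equilibria in (iii) make the seller optimistic after an unexpected rejection. By (iv), some departure from pessimism is necessary when $q$ is small. So off-path beliefs, which are irrelevant for constant values, decide the matter as soon as the lowest value can rise. Remark 6.3 lists the cases that we leave open.

Several tools come from earlier work. Liu, Mierendorff, Shi and Zhong [14] analyze limited commitment through a floor on the seller's continuation payoff. The decomposition of a survival process into the stopping times at which it crosses each level is classical, and we use it in the form found in Cosso, D'Andolfi and Dumitrescu [6, Section 3]. Our main estimate applies the payoff floor just after each of these times. We build equilibria with the set-valued recursion of [1], using public randomization as in [11]. Optimistic off-path conjectures appear in Rubinstein [17].

**Organization of the paper.** Section 2 defines equilibria and constructs them. Section 3 proves the bounds on delay. Section 4 deduces the existence of Coasian equilibria. Section 5 proves the characterization, and Section 6 treats pessimistic beliefs.

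## 2 Existence of equilibria via Kakutani's fixed-point theorem

We first put the game in recursive form. We then construct a family of equilibria that will also serve as punishments.

**Setting, notation and assumptions.** The following assumption is in force in every statement.

**Assumption 1.**

1. $0<w_0<w_1<\dots<w_d$.
2. For every $t\ge0$, the matrix $e^{tQ}$ maps non-decreasing vectors to non-decreasing vectors.

The second condition holds for all birth-and-death chains, and for values redrawn from a fixed law at Poisson times. Set

$$P=e^{\Delta Q},\qquad x=w_d-w_0,\qquad a=\frac{x}{w_0},\qquad s=\frac{aq}{r}.$$

Beliefs are row vectors, $e_i$ is the point mass at $i$, and $\mu[0,j]=\mu_0+\dots+\mu_j$. For $t>0$ and $C\in\mathbb R^{d+1}$ define

$$w^t=\frac1{1-e^{-rt}}\int_0^t re^{-rt'}e^{t'Q}w\,dt',\qquad \gamma=w^\Delta_0,\qquad R(C)=(1-\delta)w^\Delta+\delta PC .$$

The vector $e^{t'Q}w$ is non-decreasing for all $t'$ and strictly increasing for small $t'$. Hence $w^t$ is strictly increasing, with entries in $[w_0,w_d]$. We shall use the elementary facts

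$$P_{00}\ge e^{-q\Delta}\ge1-q\Delta,\qquad w_0\le\gamma\le w_0+xq\Delta,\qquad \Delta\sum_{k\ge1}e^{-c\Delta k}\le\frac1c\quad(c>0),\tag{2.1}$$

$$R(v)=v,\qquad R^j(z\mathbf 1)=(1-\delta^j)w^{j\Delta}+\delta^jz\mathbf 1 .\tag{2.2}$$

Prices lie in $[0,\bar p]$, where $\bar p>w_d$ is fixed. The public signals are independent and uniform on $[0,1]$. A *history* $h$ lists the past signals and the past offers, all rejected. We write $h'=(h,\omega,p)$ for its extension by one signal and one offer.

An *assessment* consists of the following Borel data:

- the law of the offer $p$ given $(h,\omega)$, with $\mathbb E_h$ denoting expectation over $(\omega,p)$;
- the probability $b_i(h')$ that a buyer in state $i$ rejects the last offer of $h'$;
- the seller's belief $\mu(h)$ about the current state, equal to the prior at the empty history;
- her belief $\nu(h')$ about that same state after the rejection.

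We describe the buyer by his *cost* $C_i(h)$, so that his continuation payoff in state $i$ is $v_i-C_i(h)$. This cost is the discounted price he pays plus the discounted flow he forgoes while waiting. The seller's continuation profit is $\Pi(h)$.

**Definition 2.1** (*Equilibrium*). An assessment is an equilibrium if there are bounded Borel functions $C,\Pi$ such that the following hold for all $h$ and $h'=(h,\omega,p)$.

(E1) With $u(h')=\mu(h)\cdot b(h')$,
$$u(h')\nu_i(h')=\mu_i(h)b_i(h'),\qquad \mu(h')=\nu(h')P .$$

(E2) With $\rho(h')=R(C(h'))$,
$$b_i(h')\,(\rho_i(h')-p)^+=0,\qquad (1-b_i(h'))\,(p-\rho_i(h'))^+=0,\qquad C_i(h)=\mathbb E_h[p\wedge\rho_i(h')].$$

(E3) With $V(h')=(1-u(h'))p+\delta u(h')\Pi(h')$, we have $\Pi(h)=\mathbb E_h[V(h')]$.

(E4) Given $(h,\omega)$, the offer almost surely maximizes $V(h,\omega,\cdot)$.

An equilibrium is *pessimistic* if $\nu(h')=e_0$ whenever $u(h')=0$.

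Here $\rho_i$ is the reservation price of state $i$. By the one-shot deviation principle, (E1)–(E4) are the usual conditions for a perfect Bayesian equilibrium. Letting the buyer condition on past states would add no outcomes. Indeed, his continuation problem depends only on the public history and his current state, and $b_i$ can be replaced by its conditional mean. The continuation of an equilibrium after $h$ is an equilibrium with prior $\mu(h)$.

As a tool we also use games of finite horizon $N$, in which trade at price $\gamma$ is imposed at date $N$. Thus $C=\gamma\mathbf 1$ and $\Pi=\gamma$ at histories of length $N$. Lemma 2.2 and all of Section 3 hold for every horizon $N\le\infty$. When the history is omitted, $\mu,C,\Pi$ denote initial values.

**Lemma 2.2** (*Basic properties*). *In every equilibrium:*

*(a) $C(h)$ is non-decreasing, $\rho(h')$ is strictly increasing, and their entries are at most $w_d$. If the equilibrium is pessimistic, then $\nu(h')[0,j]\ge\mu(h)[0,j]$ for all $j$, and $\nu(h')=e_0$ whenever $p\le\rho_0(h')$.*

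*(b) $V(h')\le p$, and $\Pi+\gamma\,\mathbb E[1-\delta^\tau]\le\mu\cdot C$.*

*(c) All entries of $C(h)$ and $\rho(h')$ are at least $\gamma$, and every optimal offer has $V(h')\ge\gamma$.*

*In particular,*
$$w_0\le\Pi\le C_d,\qquad w_0\,\mathbb E[1-\delta^\tau]\le C_d-w_0 .\tag{2.3}$$

*Proof.* (a) For a fixed strategy of the seller, the recursion for $C$ in (E2) is a contraction. It preserves monotonicity in $i$ and the upper bound $w_d$, so $C$ has both properties. Since $w^\Delta$ is strictly increasing, so is $\rho$.

If $b_j>0$, then $p\ge\rho_j$, and hence $b_i=1$ for all $i<j$. Bayes' rule therefore truncates $\mu(h)$ from above. If $p\le\rho_0$, then $b_i=0$ for all $i\ge1$. The claims about $\nu$ follow, by pessimism in the case $u=0$.

(b) Put $S(h)=\mu(h)\cdot C(h)-\Pi(h)$. By (E2), $p\wedge\rho_i=(1-b_i)p+b_i\rho_i$. Then (E1) and (E3) give

$$\mu(h)\cdot(p\wedge\rho(h'))-V(h')=u(h')\big[(1-\delta)\,\nu(h')\cdot w^\Delta+\delta S(h')\big].$$

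The left side has mean $S(h)$. Iterating, and using $w^\Delta\ge\gamma\mathbf 1$, we get

$$S\ge\gamma(1-\delta)\sum_{n\ge0}\delta^n\,\mathbb P(\tau>n)=\gamma\,\mathbb E[1-\delta^\tau].$$

In particular $S\ge0$ after every history. The first display then gives $V(h')\le p$.

(c) Let $c=\inf_{h,i}C_i(h)$ and $c'=(1-\delta)\gamma+\delta c$. All reservation prices are at least $c'$. An offer below $c'$ is therefore accepted by every state, and is worse for the seller than a slightly higher one. Hence $C_i(h)\ge c'$ at every non-terminal history. So $c\ge c'\wedge\gamma$, which forces $c\ge\gamma$. Every offer below $\gamma$ is thus accepted, and optimal offers yield at least $\gamma$. ∎

By (2.3), an equilibrium is close to the Coasian outcome, in both profit and delay, as soon as $C_d$ is close to $w_0$.

**The set-valued recursion.** Let $\mathcal P$ be the set of beliefs with $\mu_0>0$, and let

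$$\mathcal K=\{(C,\Pi):\ \gamma\le C_0\le\dots\le C_d\le w_d,\ \ \gamma\le\Pi\le w_d\}.$$

For $\mu\in\mathcal P$ and a cutoff $\theta\in[0,d+1]$, put

$$b_i(\theta)=(\theta-i)^+\wedge1,\qquad u(\mu,\theta)=\mu\cdot b(\theta),\qquad \nu_i(\mu,\theta)=\frac{\mu_ib_i(\theta)}{u(\mu,\theta)},$$

with $\nu(\mu,0)=e_0$. The map $\nu$ is continuous, because it equals $e_0$ for all $\theta\le1$. Moreover $\nu(\mu,\theta)P\in\mathcal P$.

Let $\mathcal G$ be a closed subset of $\mathcal P\times\mathcal K$, with sections $\mathcal G(\mu)$. A *$\mathcal G$-response* to $(\mu,p)$ is a triple $(\theta,C',\Pi')$ such that $(C',\Pi')\in\mathcal G(\nu(\mu,\theta)P)$ and

$$b_i(\theta)\,(R_i(C')-p)^+=(1-b_i(\theta))\,(p-R_i(C'))^+=0\qquad\text{for all }i.\tag{2.4}$$

Its *outcome* is $(p\wedge R(C'),V)$, where $V=(1-u(\mu,\theta))p+\delta u(\mu,\theta)\Pi'$. The response correspondence has a closed graph and takes values in a fixed compact set.

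**Lemma 2.3** (*Existence of responses*). *If the sections of $\mathcal G$ are non-empty and convex, then every $(\mu,p)$ has a $\mathcal G$-response.*

*Proof.* Since $R(C')$ is strictly increasing, the cutoffs satisfying (2.4) form the non-empty interval

$$\Theta(C')=\big[\#\{i:R_i(C')<p\},\ \#\{i:R_i(C')\le p\}\big].$$

The map $(\theta,C',\Pi')\mapsto\Theta(C')\times\mathcal G(\nu(\mu,\theta)P)$ on $[0,d+1]\times\mathcal K$ has a closed graph and non-empty convex values. Kakutani's theorem gives a fixed point, which is a response. ∎

When responses always exist, let $m_{\mathcal G}(\mu,p)$ be the minimum of $V$ over the $\mathcal G$-responses to $(\mu,p)$. Define

$$m_{\mathcal G}(\mu)=\sup_p m_{\mathcal G}(\mu,p),\qquad \phi(\mathcal G)=\max\{R_0(C'):(C',\Pi')\in\mathcal G(e_0P)\}\ \ge\gamma .$$

By closedness and compactness, $m_{\mathcal G}(\mu,p)$ is lower semicontinuous. Hence so is $m_{\mathcal G}(\mu)$.

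Let $(\mathcal T\mathcal G)(\mu)$ be the convex hull of the outcomes of all $\mathcal G$-responses to $(\mu,p)$, $p\in[0,\bar p]$, that satisfy

$$V\ge m_{\mathcal G}(\mu)\vee\phi(\mathcal G).\tag{2.5}$$

The first bound in (2.5) deters deviations by the seller. The second selects the equilibria needed in Section 4. Finally, taking closures in $\mathcal P\times\mathcal K$, set

$$\mathcal G_0=\mathcal P\times\{(\gamma\mathbf 1,\gamma)\},\qquad \mathcal G_{N+1}=\mathcal T\mathcal G_N,\qquad \mathcal G_\infty=\bigcap_{n}\overline{\bigcup_{N\ge n}\mathcal G_N}.$$

**Lemma 2.4** (*Properties of $\mathcal G_N$*). *For $N<\infty$, $\mathcal G_N$ is a closed subset of $\mathcal P\times\mathcal K$ with non-empty convex sections. The set $\mathcal G_\infty$ is closed with non-empty sections, and every $(\mu,p)$ has a $\mathcal G_\infty$-response. Each point of $\mathcal G_\infty(\mu)$ is a convex combination of $d+3$ outcomes of $\mathcal G_\infty$-responses with $V\ge m_{\mathcal G_\infty}(\mu)$.*

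*Proof.* Suppose that $\mathcal G$ is closed with non-empty convex sections.

Outcomes satisfying (2.5) lie in $\mathcal K$. Indeed, $p<\gamma$ would give $\theta=0$ and $V=p<\phi(\mathcal G)$, so $p\ge\gamma$. Also $u<1$ implies $p\le w_d$, so $V\le w_d$.

The maximum of $V$ over all prices and responses is attained, and it is at least $m_{\mathcal G}(\mu)$. It is also at least $\phi(\mathcal G)$, because the price $\phi(\mathcal G)$ has a response with $\theta=0$. Thus $(\mathcal T\mathcal G)(\mu)$ is non-empty.

By Carathéodory's theorem, $d+3$ outcomes suffice in each convex combination. Compactness and the lower semicontinuity of $m_{\mathcal G}$ then show that $\mathcal T\mathcal G$ is closed. This proves the first assertion by induction.

The sections of $\mathcal G_\infty$ are non-empty because $\mathcal K$ is compact. Let $N_k\to\infty$ and $(\mu^k,p^k)\to(\mu,p)$ with $\mu\in\mathcal P$. Every limit point of $\mathcal G_{N_k-1}$-responses to $(\mu^k,p^k)$ is a $\mathcal G_\infty$-response to $(\mu,p)$. So $\mathcal G_\infty$-responses exist. Applying this to minimizing responses, for each fixed $p$, gives

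$$m_{\mathcal G_\infty}(\mu)\le\liminf_k m_{\mathcal G_{N_k-1}}(\mu^k).$$

Now write a point of $\mathcal G_\infty$ as a limit of points of $\mathcal G_{N_k}$. Passing to a subsequence along which their $d+3$ weights, prices and responses converge proves the last assertion. ∎

From now on $m=m_{\mathcal G_\infty}$. By Lemma 2.4,

$$m(\mu)\le\Pi\qquad\text{for every }(C,\Pi)\in\mathcal G_\infty(\mu).\tag{2.6}$$

**Proposition 2.5** (*Canonical equilibria*). *Let $N\le\infty$. To each $(\mu,C,\Pi)\in\mathcal G_N$ one can attach a pessimistic equilibrium of horizon $N$ with prior $\mu$ and values $(C,\Pi)$, which we call canonical. If $N<\infty$, its continuation after any history of length $n$ is the canonical equilibrium of a point of $\mathcal G_{N-n}$, and the offer prescribed at date $n<N$ satisfies $V\ge\phi(\mathcal G_{N-n-1})$.*

*Proof.* A Borel subset of a product of Polish spaces with non-empty compact sections has a Borel selection [12, Theorem 18.18]. With the convention $\infty-1=\infty$, we can therefore make two Borel choices for each $1\le k\le\infty$:

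- for each point of $\mathcal G_k$, a decomposition into $d+3$ outcomes of $\mathcal G_{k-1}$-responses, as in (2.5) or Lemma 2.4;
- for each $(\mu,p)$, a $\mathcal G_{k-1}$-response that minimizes $V$.

We assign a point of $\mathcal G_{N-n}$ to each history of length $n$ recursively. The signal selects one term of the decomposition of the current point, with probability equal to its weight. The seller is prescribed the price of that term. If she offers it, the response of that term is used. If she offers another price, the minimizing response is used.

In both cases the buyer rejects with probabilities $b(\theta)$, and the next point is $(\nu(\mu,\theta)P,C',\Pi')$. Conditions (E1)–(E3) and pessimism hold by construction. Condition (E4) holds because the prescribed price yields at least $m_{\mathcal G_{N-n-1}}(\mu)$ and any other price yields at most this amount. ∎

A *plan* prescribes an offer for each $(h,\omega)$ at which all earlier prescriptions were followed. On these histories it also specifies $b,\mu,\nu$ and bounded $C,\Pi$ satisfying (E1)–(E3), with $\mu(h)\in\mathcal P$.

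**Corollary 2.6** (*Enforcing a plan*). *If every prescribed offer of a plan satisfies $V(h')\ge m(\mu(h))$, then the plan extends to an equilibrium. This equilibrium is pessimistic if the plan is.*

*Proof.* After the seller's first deviation, use the minimizing $\mathcal G_\infty$-response and then the corresponding canonical equilibrium. The deviation yields at most $m(\mu(h))$. ∎

## 3 Properties of the survival process and bounds on the delay

Fix an equilibrium of horizon $N\le\infty$. Let $h_0,h_1,\dots$ be the random histories generated by the signals and the seller's strategy when every offer is rejected. The history $h_{n+1}$ ends with the offer $p_n$. Write $\mathbb E_n$ for expectation given $h_{n+1}$, and put $u_n=u(h_{n+1})$ and $V_n=V(h_{n+1})$. If $N<\infty$, put $p_N=V_N=\gamma$.

The *clearing date* is the first date at which the lowest state is willing to buy:

$$\sigma=\inf\{n:\ p_n\le\rho_0(h_{n+1})\}\wedge N .$$

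We use the conventions $\delta^\infty=0$ and $\delta^\sigma p_\sigma=0$ on $\{\sigma=\infty\}$. Set $D=\mathbb E[1-\delta^\sigma]$. Let $D(h)$ be the same quantity for the continuation equilibrium after $h$, with $D(h_k)=0$ for $k\ge N$.

**Lemma 3.1** (*Delay controls prices*). *For every history $h_1$ of length one,*

$$\rho_0(h_1)\le\gamma+xq\Delta\sum_{k\ge1}\delta^k\,\mathbb E[D(h_k)\mid h_1].\tag{3.1}$$

*Moreover,*

$$C_d\le\gamma+xD+xq\Delta\sum_{k\ge1}\delta^k\,\mathbb E[D(h_k)].\tag{3.2}$$

*Proof.* Let $o(h)=C_d(h)-C_0(h)$. From (E2) and the definition of $D$,

$$o(h)\le\mathbb E_h\big[\mathbf 1_{p>\rho_0(h')}\big((1-\delta)x+\delta\,o(h')\big)\big],\qquad D(h)=\mathbb E_h\big[\mathbf 1_{p>\rho_0(h')}\big(1-\delta+\delta D(h')\big)\big].$$

Iterating gives $o(h)\le xD(h)$. Since $1-P_{00}\le q\Delta$, it follows that

$$\rho_0(h_k)-\gamma\le\delta\big(C_0(h_k)-\gamma\big)+\delta\,xq\Delta\,D(h_k).$$

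Also $C_0(h_k)\le\mathbb E[\rho_0(h_{k+1})\mid h_k]$ for $k<N$, and $C_0(h_N)=\gamma$ if $N<\infty$. Iterating again gives (3.1). Finally $C_d\le xD+C_0\le xD+\mathbb E[\rho_0(h_1)]$, which gives (3.2). ∎

**The survival process.** Define

$$L_{-1}=1,\qquad L_n=\mathbf 1_{n<\sigma}\prod_{k=0}^nu_k .$$

This process is adapted and non-increasing. Before $\sigma$, it is the conditional probability that the buyer has not yet bought. A buyer who has remained in state $0$ rejects every offer before $\sigma$. Hence, if $\mu_0\ge\ell$,

$$L_n\ge\ell e^{-q\Delta n}\qquad\text{on }\{n<\sigma\}.\tag{3.3}$$

Let $M\ge0$. We say that the equilibrium satisfies the *floor condition* $(\mathrm F_M)$ if there are deterministic numbers $\psi_n\ge0$, with $\delta^n\psi_n$ non-increasing, such that almost surely

$$V_n\ge\gamma+\psi_n\quad\text{for }n\le\sigma,\qquad\qquad p_\sigma\le\gamma+\psi_\sigma+M\quad\text{on }\{\sigma<\infty\}.$$

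Thus $M$ bounds the amount by which the clearing price can exceed the seller's payoff floor.

**Lemma 3.2** (*The floor forces $L$ to fall*). *Under $(\mathrm F_M)$, for every $n\ge0$, almost surely on $\{n\le\sigma\}$,*

$$w_d\,\mathbb E_n\Big[\sum_{n\le j<\sigma}(1-\delta)\delta^jL_j\Big]\le L_{n-1}\Big(x\,\mathbb E_n\Big[\sum_{n\le j<\sigma}(1-\delta)\delta^j\Big]+M\delta^n\Big).\tag{3.4}$$

*Proof.* Iterate (E3) up to $\sigma$, and use $V_\sigma\le p_\sigma$ from Lemma 2.2(b). This gives

$$\delta^nL_{n-1}V_n\le\mathbb E_n\Big[\sum_{k\ge n}\delta^kp_k(L_{k-1}-L_k)\Big].\tag{3.5}$$

We claim that on $\{L_k<L_{k-1}\}$,

$$\delta^kp_k\le\mathbb E_k\big[w_d(\delta^k-\delta^\sigma)+\delta^\sigma p_\sigma\big].\tag{3.6}$$

This is trivial if $k=\sigma$. If $k<\sigma$, some state accepts with positive probability, so $p_k\le\rho_d(h_{k+1})$. Moreover, on $\{j<\sigma\}$, (E2) gives

$$\rho_d(h_{j+1})\le(1-\delta)w_d+\delta\,\mathbb E_j\big[\mathbf 1_{\sigma=j+1}\,p_{j+1}+\mathbf 1_{\sigma>j+1}\,\rho_d(h_{j+2})\big].$$

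Iterating from $j=k$ proves (3.6).

Insert (3.6) into (3.5). The inner conditional expectations can be dropped because $L$ is adapted. Write $\delta^k-\delta^\sigma=\sum_{k\le j<\sigma}(1-\delta)\delta^j$ and exchange the sums to get

$$\delta^nL_{n-1}V_n\le w_d\,\mathbb E_n\Big[\sum_{n\le j<\sigma}(1-\delta)\delta^j(L_{n-1}-L_j)\Big]+L_{n-1}\,\mathbb E_n[\delta^\sigma p_\sigma].$$

On the other hand, $(\mathrm F_M)$ and $\gamma\ge w_0$ give

$$\delta^nV_n-\mathbb E_n[\delta^\sigma p_\sigma]\ge w_0\,\mathbb E_n[\delta^n-\delta^\sigma]-M\delta^n .$$

Combining the last two displays yields (3.4). ∎

**Theorem 3.3** (*Bounds on the delay*). *Assume $(\mathrm F_M)$ and $\mu_0\ge\ell>0$, and put $\eta=1-\delta+M/w_0$.*

*(i) If $s<1$, then*
$$xD\le\frac{w_d\,\ell^{-a}}{1-s}\,\eta .$$

*(ii) If $D(h_k)\le\bar D$ almost surely for all $k\ge1$, then*
$$D\le K(\ell)\Big(\eta+\frac qr\,\bar D\,D\Big),\qquad\text{where } K(\ell)=2(1+a)(2/\ell)^{1+a}.$$

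*Proof.* Let $\Lambda$ be the measure on pairs (path, date) defined by

$$\int f\,d\Lambda=\mathbb E\Big[\sum_{0\le j<\sigma}(1-\delta)\delta^jf_j\Big].$$

Its total mass is $D$. For $y\in(0,1]$ set

$$g(y)=\Lambda(L\le y),\qquad F(y)=\int_0^yg(y')\,dy' .$$

By Fubini's theorem, $\int_{\{L\le y\}}L\,d\Lambda=yg(y)-F(y)$.

Define the stopping time $\tau_y=\inf\{n\ge0:L_n\le y\}$, and put $e(y)=\mathbb E[\delta^{\tau_y}\mathbf 1_{\tau_y<\sigma}]$. Since $\{L_j\le y\}=\{j\ge\tau_y\}$, we have $g(y)\le e(y)\le1$.

Apply (3.4) with $n=\tau_y+1$ on $\{\tau_y<\sigma\}$, where $L_{n-1}\le y$, and take expectations:

$$w_d\int_{\{j>\tau_y\}}L\,d\Lambda\le y\big(x\,\Lambda(j>\tau_y)+Me(y)\big).$$

The remaining date $j=\tau_y$ has mass $\Lambda(j=\tau_y)=(1-\delta)e(y)$. Since $w_d=x+w_0$,

$$w_d\int_{\{j=\tau_y\}}L\,d\Lambda\le y\big(x\,\Lambda(j=\tau_y)+w_0(1-\delta)e(y)\big).$$

Adding the two bounds gives $w_d(yg-F)\le y(xg+w_0\eta e)$. As $w_d/w_0=1+a$, this reads

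$$g(y)\le(1+a)\frac{F(y)}y+\eta\,e(y),\qquad 0<y\le1 .$$

Consequently

$$D\le(1+a)F(1)+\eta,\qquad\qquad \frac d{dy}\big(y^{-1-a}F(y)\big)\le\eta\,y^{-1-a}e(y)\quad\text{a.e.}\tag{3.7}$$

(i) By (3.3), $e(y)\le(y/\ell)^{r/q}$ for $y<\ell$, where the right side is read as $0$ if $q=0$. The hypothesis $s<1$ means $r/q>a$. Hence $y^{-1-a}F(y)\le y^{-a}e(y)\to0$ as $y\to0$. Integrating (3.7) over $(0,1]$ gives

$$F(1)\le\eta\Big(\frac{\ell^{-a}}{r/q-a}+\frac{\ell^{-a}-1}{a}\Big)=\frac\eta a\Big(\frac{\ell^{-a}}{1-s}-1\Big).$$

Since $(1+a)/a=w_d/x>1$, the first inequality in (3.7) gives the claim.

(ii) Integrating (3.7) over $[\ell/2,1]$ gives

$$F(1)\le(2/\ell)^{1+a}\big(g(\ell/2)+\eta\big).$$

By (3.3), if $j<\sigma$ and $L_j\le\ell/2$, then $2q\Delta j\ge1$. Therefore

$$g(\ell/2)\le2q\Delta\sum_{k\ge1}\Lambda(j\ge k)=2q\Delta\sum_{k\ge1}\mathbb E\big[\mathbf 1_{\sigma\ge k}\,\delta^kD(h_k)\big]\le2q\Delta\,\bar D\,\frac{\delta}{1-\delta}\,D\le\frac{2q}r\,\bar D\,D .$$

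The first inequality in (3.7) again gives the claim. ∎

**Corollary 3.4** (*Cumulative delay*). *Let $s<1$. Consider a pessimistic equilibrium all of whose continuations satisfy $(\mathrm F_M)$ with the same $M$. If $\nu_0(h_1)\ge\ell>0$, then along every sequence of histories extending $h_1$,*

$$xq\Delta\sum_{k\ge1}\delta^kD(h_k)\le\frac{q\,w_d\,\ell^{-a}}{r(1-s)^2}\,\eta .$$

*Proof.* By Lemma 2.2(a), $\mu_0(h_k)\ge\ell e^{-q\Delta k}$. Apply Theorem 3.3(i) after $h_k$. Then sum over $k$ using (2.1) with $c=r-aq=r(1-s)$. ∎

## 4 Existence of Coasian equilibria

We now show that the canonical equilibria are Coasian under the following condition, which holds for every irreducible chain.

**Assumption 2.** Either state $0$ is recurrent, or $s<1$, that is, $q(w_d-w_0)<rw_0$.

**Lemma 4.1** (*An invariant set of beliefs*). *Suppose that state $0$ is recurrent, and let $\ell\in(0,1]$. There is a set of beliefs $\mathcal B\supset\{\mu:\mu_0\ge\ell\}$ with $\inf_{\mu\in\mathcal B}\mu_0>0$ and with the following property. If $\mu\in\mathcal B$ and $\nu[0,j]\ge\mu[0,j]$ for all $j$, then $\nu P\in\mathcal B$. The set $\mathcal B$ does not depend on $\Delta$.*

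*Proof.* Let $\pi$ be an invariant law with $\pi_0>0$, and take

$$\mathcal B=\{\mu:\ \mu[0,j]\ge\ell\,\pi[0,j]\ \text{ for all }j\}.$$

Only the last property needs proof. Clearly $\nu\in\mathcal B$. By Assumption 1, the vector $P\mathbf 1_{[0,j]}$ is non-negative and non-increasing, so it is a non-negative combination of the vectors $\mathbf 1_{[0,k]}$. Hence $(\nu P)[0,j]\ge\ell\,(\pi P)[0,j]=\ell\,\pi[0,j]$. ∎

**Theorem 4.2** (*Existence of Coasian equilibria*). *Suppose that Assumption 2 holds. For each $\ell\in(0,1]$ there is a constant $c$, independent of $\Delta$, such that every prior with $\mu_0\ge\ell$ admits a pessimistic equilibrium with*

$$w_0\le\Pi\le w_0+c\Delta,\qquad \mathbb E[1-\delta^\tau]\le c\Delta/w_0 .$$

*Moreover $m(\mu)\le w_0+c\Delta$.*

*Proof.* *Step 1: canonical equilibria of finite horizon satisfy $(\mathrm F_0)$.* Put $\psi_n=\phi(\mathcal G_{N-n-1})-\gamma$ for $n<N$, and $\psi_n=0$ for $n\ge N$. By Proposition 2.5, $V_n\ge\gamma+\psi_n$.

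On $\{\sigma<N\}$, Lemma 2.2(a) gives $\nu(h_{\sigma+1})=e_0$. By the definition of $\phi$, it follows that $p_\sigma\le\rho_0(h_{\sigma+1})\le\gamma+\psi_\sigma$. On $\{\sigma=N\}$ we have $p_\sigma=\gamma$.

It remains to show that $\psi_n\ge\delta\psi_{n+1}$ for $n<N$. Take any $(C',\Pi')\in\mathcal G_{N-n-1}(e_0P)$. By construction, $\Pi'\ge\gamma+\psi_{n+1}$. By Proposition 2.5 and Lemma 2.2(b), $\Pi'\le(PC')_0$. Thus

$$\gamma+\psi_n\ge R_0(C')\ge(1-\delta)\gamma+\delta\Pi'\ge\gamma+\delta\psi_{n+1}.$$

*Step 2: a bound that is uniform in the horizon.* We claim that $C_d\le w_0+c\Delta$ whenever $(\mu,C,\Pi)\in\mathcal G_N$, $N<\infty$ and $\mu_0\ge\ell$.

If $s<1$, this follows from (3.2), Theorem 3.3(i), Corollary 3.4 and (2.1), with $\eta=1-\delta\le r\Delta$.

Suppose instead that state $0$ is recurrent. Take $\mathcal B$ from Lemma 4.1 and put $K=K(\inf_{\mathcal B}\mu_0)$. Since $C_d\le w_d$, it suffices to consider $\Delta$ with $4K^2q\Delta\le1$. We show by induction on $N$ that every canonical equilibrium of horizon $N$ with prior in $\mathcal B$ satisfies

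$$D\le2K(1-\delta).\tag{4.1}$$

For $N=0$ we have $D=0$. For $N\ge1$, all continuations after date $0$ are canonical equilibria of smaller horizon. Their priors lie in $\mathcal B$, by Lemmas 2.2(a) and 4.1. So Theorem 3.3(ii) applies with $\bar D=2K(1-\delta)$ and gives

$$D\le K(1-\delta)+2K^2q\Delta\,D\le K(1-\delta)+\tfrac12D .$$

This proves (4.1). Now (3.2) gives $C_d\le\gamma+2Kx(1+q/r)(1-\delta)$, and the claim follows.

*Step 3: passage to the limit.* A point of $\mathcal G_\infty$ with $\mu_0\ge\ell$ is a limit of points of the sets $\mathcal G_N$ with $\mu_0\ge\ell/2$. Step 2, applied with $\ell/2$, shows that it satisfies $C_d\le w_0+c\Delta$. The theorem now follows from Proposition 2.5, (2.3) and (2.6). ∎

## 5 Characterization of the Coase conjecture

When $q>0$, a buyer in the lowest state will pay more than $w_0$ to avoid a wait of positive length, because his flow value may rise in the meantime. The difficulty is to make such a wait credible for the seller. In the plan below, an unexpected rejection convinces her that the buyer is very likely in the top state and will soon accept a higher price. She therefore expects a much shorter wait than the low buyer does.

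**Proposition 5.1** (*Equilibria with delay*). *Let $q>0$. There are positive constants $t_*,\varepsilon_*,\Delta_*$ and $z_+>z_->w_0$, depending only on $(Q,w,r)$, with the following property. For each $\ell\in(0,1]$ there is $\ell'>0$, independent of $\Delta$, such that, if $\Delta\le\Delta_*$ and*

$$m(\mu')\le w_0+\varepsilon_*\qquad\text{whenever }\mu'_0\ge\ell',\tag{5.1}$$

*then for every prior with $\mu_0\ge\ell$, every $z\in[z_-,z_+]$ and every integer $n_0\in[0,t_*/\Delta]$, there is an equilibrium in which trade occurs surely at date $n_0$ and price $z$.*

*Proof.* *Step 1: constants.* Put

$$\kappa=(Qw)_0=\sum_{j\ge1}Q_{0j}(w_j-w_0)>0,\qquad q'=-Q_{dd},\qquad \beta=\frac{16rw_d}{\kappa}.$$

As $t\to0$, we have $w_0^t=w_0+\kappa t/2+O(t^2)$ and $w_d^t\to w_d$. We can therefore fix $T\in(0,1)$ such that

$$w_0^T>w_0+\frac{\kappa T}3,\qquad \inf_{0<t\le T}w_d^t\ge w_0+\frac{\kappa T}3,\qquad rw_d\,e^\beta(1+q')T\le\frac\kappa{16}.\tag{5.2}$$

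Set

$$z_-=w_0+\frac{\kappa T}4,\qquad z_+=w_0+\frac{\kappa T}3,\qquad \varepsilon_*=\frac{\kappa T}8,\qquad t_*=\frac{\varepsilon_*}{rw_d},\qquad \ell'=\ell e^{-qt_*}\wedge Te^{-qT}.$$

By (5.2), $z_+\le w_d$. Let $J=\lfloor T/\Delta\rfloor$. Choose $\Delta_*$ so that $J\ge2$ and $w_0^{J\Delta}\ge z_+$ for all $\Delta\le\Delta_*$.

*Step 2: the plan.* Call $n_0,\ n_0+J,\ n_0+2J,\dots$ the *sale dates*. At date $n$, let $j\ge1$ be the number of periods until the first sale date strictly after $n$, and set

$$\rho=R^j(z\mathbf 1)=(1-\delta^j)w^{j\Delta}+\delta^jz\mathbf 1 .$$

- On a sale date, the seller offers $z$ and every state accepts. After a rejection, her belief is $\nu=Te_0+(1-T)e_d$.
- On any other date, she offers $\rho_d$ and the states $i<d$ reject. State $d$ rejects with probability $1$ if $n<n_0$, and with probability $e^{-\beta\Delta/T}$ if $n>n_0$. Beliefs follow Bayes' rule.

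On a sale date $j=J$, so $\rho\ge z\mathbf 1$. Acceptance is therefore optimal, and $C=z\mathbf 1$. On other dates, state $d$ is indifferent, the other states prefer to reject, and $C=\rho$. In both cases $\rho$ is the image under $R$ of the next date's cost, so (E2) holds.

Condition (E1) holds by construction. Condition (E3) holds when $V=\Pi$ is the seller's expected discounted revenue under her current belief. State $0$ accepts only on sale dates, so all beliefs $\mu(h)$ of the plan satisfy $\mu_0(h)\ge\ell'$.

*Step 3: the seller's payoff.* We show that $V\ge z-\varepsilon_*$ at every date. On sale dates $V=z$. Before $n_0$,

$$V\ge ze^{-rt_*}\ge z-rw_dt_*=z-\varepsilon_* .$$

Now let $n'<n<n'+J$, where $n'$ is a sale date. By the second inequality in (5.2), all prices offered from date $n$ to date $n'+J$ are at least $z$.

Start the chain at time $n'\Delta$ from $Te_0+(1-T)e_d$. Let $A$ be the event that it is in state $d$ throughout $[n'\Delta,(n'+J)\Delta]$. Then $\mathbb P(A^c)\le(1+q')T$. Let $B$ be the event that the offers at dates $n'+1,\dots,n-1$ are rejected. Every state rejects each of them with probability at least $e^{-\beta\Delta/T}$, so $\mathbb P(B)\ge e^{-\beta}$. Hence

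$$\mathbb P(A^c\mid B)\le e^\beta(1+q')T .$$

The remaining waiting time $(\tau-n)\Delta$ is at most $T$. Given $A\cap B$, its mean is at most $\Delta/(e^{\beta\Delta/T}-1)\le T/\beta$. By the choice of $\beta$ and the third inequality in (5.2),

$$V\ge z\,\mathbb E[\delta^{\tau-n}\mid B]\ge z-rw_d\Big(\frac T\beta+e^\beta(1+q')T^2\Big)\ge z-\frac{\kappa T}8=z-\varepsilon_* .$$

Finally $z-\varepsilon_*\ge w_0+\varepsilon_*$. By (5.1) and Corollary 2.6, the plan extends to an equilibrium. Its outcome is trade at date $n_0$ and price $z$. ∎

If the prior has full support, the revised belief $Te_0+(1-T)e_d$ charges only states that had positive probability just before the rejection. So the construction never revives a state that the seller had ruled out.

**Theorem 5.2** (*The Coase conjecture holds if and only if the lowest state is absorbing*).

*(i) If $q=0$, then every equilibrium with $\mu_0\ge\ell$ satisfies*
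$$0\le\Pi-w_0\le w_d\,\ell^{-a}r\Delta,\qquad \mathbb E[1-\delta^\tau]\le\frac{w_d}{w_0}\,\ell^{-a}r\Delta .$$

*(ii) If $q>0$, then $\liminf_{\Delta\to0}\mathsf d(\Delta,\ell)>0$ for some $\ell>0$.*

*(iii) If $q>0$ and Assumption 2 holds, then the following is true for every prior with $\mu_0>0$ and all sufficiently small $\Delta$. For every $z\in[z_-,z_+]$ and every integer $n_0\in[0,t_*/\Delta]$, sure trade at date $n_0$ and price $z$ is an equilibrium outcome.*

*Proof.* (i) Here $\gamma=w_0$ and $s=0$. Applied to all continuations, (3.1) shows that $\rho_0\le\gamma$ after every history. Together with Lemma 2.2(c), this gives $(\mathrm F_0)$ with $\psi\equiv0$. By (3.2) and Theorem 3.3(i),

$$C_d\le w_0+w_d\,\ell^{-a}(1-\delta).$$

Now apply (2.3).

(iii) By Theorem 4.2, condition (5.1) holds for small $\Delta$. Apply Proposition 5.1.

(ii) Suppose that the statement is false. Choose $\Delta_k<1/k$ with $\mathsf d(\Delta_k,1/k)<1/k$. Since $\mathsf d$ is non-increasing in $\ell$, we have $\mathsf d(\Delta_k,\ell)\to0$ for every $\ell$. All limits below are taken along this sequence.

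In any equilibrium with $\mu_0\ge\ell$, (3.3) gives

$$\mathbb E[1-\delta^\tau]\ge\ell(1-\delta)\,\mathbb E\Big[\sum_{n<\sigma}e^{-(r+q)\Delta n}\Big]\ge\ell\,\frac{1-e^{-r\Delta}}{1-e^{-(r+q)\Delta}}\,D\ge\frac{\ell r}{r+q}\,D .$$

Let $D^*(\ell)$ be the supremum of $D$ over these equilibria. It follows that $D^*(\ell)\to0$ for every $\ell$.

Take $(\mu,C,\Pi)\in\mathcal G_\infty$ with $\mu_0\ge\ell$. Its canonical equilibrium is pessimistic, so $\mu_0(h_n)\ge\ell e^{-q\Delta n}$. Fix $t>0$ and split the sum in (3.2) at $n\Delta=t$. With (2.3) and (2.6), this gives

$$m(\mu)\le C_d\le\gamma+xD^*(\ell)+\frac{xq}r\,D^*(\ell e^{-qt})+xq\,\frac{\Delta}{1-\delta}\,e^{-rt}.$$

Let $k\to\infty$ and then $t\to\infty$. We obtain

$$\limsup_k\ \sup_{\mu_0\ge\ell}m(\mu)\le w_0\qquad\text{for every }\ell .$$

So (5.1) holds for large $k$. Proposition 5.1 with $n_0=\lfloor t_*/\Delta_k\rfloor$ then gives $\liminf_k\mathsf d(\Delta_k,\ell)\ge1-e^{-rt_*}>0$, a contradiction. ∎

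## 6 The Coase conjecture under pessimistic beliefs

By Lemma 2.2(a), state $0$ loses least by rejecting an offer that all states should accept. Pessimism is therefore a natural refinement. Under it, the answer depends on the speed of the chain relative to the gap.

**Theorem 6.1** (*Slow chains*). *If $3qw_d\le rw_0$, then every pessimistic equilibrium with $\mu_0\ge\ell>0$ satisfies*

$$0\le\Pi-w_0\le10\,w_d\,\ell^{-a}r\Delta,\qquad \mathbb E[1-\delta^\tau]\le10\,\frac{w_d}{w_0}\,\ell^{-a}r\Delta .$$

*Proof.* The hypothesis gives

$$s\le\frac13,\qquad \frac{qw_d}{r(1-s)^2}\le\frac34\,w_0 .$$

Fix a pessimistic equilibrium and set

$$M=\sup\{\rho_0(h')-\gamma:\ \nu(h')=e_0\}\in[0,x].$$

By Lemma 2.2(a) and (c), every continuation satisfies $(\mathrm F_M)$ with $\psi\equiv0$. At each $h'$ with $\nu(h')=e_0$, apply (3.1) and Corollary 3.4 with $\ell=1$. Taking the supremum gives

$$M\le\tfrac34\,w_0\,\eta=\tfrac34\,w_0(1-\delta)+\tfrac34M .$$

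Hence $M\le3w_0(1-\delta)$ and $\eta\le4r\Delta$. Now (3.2), Theorem 3.3(i), Corollary 3.4 and (2.1) yield

$$C_d\le w_0+xq\Delta+\big(\tfrac32w_d+\tfrac34w_0\big)\ell^{-a}\eta\le w_0+10\,w_d\,\ell^{-a}r\Delta .$$

The conclusion follows from (2.3). ∎

**Theorem 6.2** (*Fast chains*). *Suppose that state $0$ is recurrent, and fix a prior with $\mu_0>0$.*

*(i) If $(Qw)_0>rw_0$, then for all small $\Delta$ there are pessimistic equilibria whose profit converges to a limit above $w_0$, and whose delay $\mathbb E[1-\delta^\tau]$ converges to a positive limit, as $\Delta\to0$.*

*(ii) Let $T_d$ be the hitting time of state $d$, and let $H=\min_i\mathbb E[e^{-rT_d}\mid X_0=i]$. If $p\le v_d$ and $pH>w_0$, then for all small $\Delta$ there is a pessimistic equilibrium in which the seller offers $p$ at every date.*

*Proof.* Both plans below are pessimistic, and their rejection probabilities are non-increasing in the state. Their beliefs therefore stay in the set $\mathcal B$ of Lemma 4.1. By Theorem 4.2, $m\le w_0+O(\Delta)$ on $\mathcal B$. By Corollary 2.6, it suffices to bound $V$ below, uniformly over histories, by a quantity whose limit exceeds $w_0$.

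(i) Fix $\lambda>0$ and put

$$\alpha=1-e^{-\lambda\Delta},\qquad \chi=\delta(1-\alpha),\qquad \xi=(1-\chi)\sum_{k\ge0}\chi^kP^kw^\Delta,\qquad z=\xi_0 .$$

At each date, the public signal calls a sale with probability $\alpha$. In a sale, the seller offers $z$ and every state accepts. Otherwise she offers $\bar p$ and every state rejects. The vector

$$\rho=\frac{1-\delta}{1-\chi}\,\xi+\frac{\delta\alpha}{1-\chi}\,z\mathbf 1$$

solves $\rho=R(\alpha z\mathbf 1+(1-\alpha)\rho)$. Its two weights sum to one, and $\xi$ is non-decreasing. Hence $z\le\rho_i<\bar p$ for all $i$, and (E2) holds with $C=\alpha z\mathbf 1+(1-\alpha)\rho$.

The seller's values satisfy

$$\Pi=\frac{\alpha z}{1-\chi},\qquad V\ge\delta\Pi .$$

As $\Delta\to0$, $\Pi$ converges to

$$\lambda\int_0^\infty e^{-(r+\lambda)t}(e^{tQ}w)_0\,dt=w_0+\frac{(Qw)_0-rw_0}{\lambda}+O(\lambda^{-2}).$$

Fix $\lambda$ so large that this exceeds $w_0$. The delay converges to $r/(r+\lambda)>0$.

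(ii) Let $C$ be the fixed point of the monotone contraction $C\mapsto p\wedge R(C)$, and put $\rho=R(C)$. The vector $C$ is non-decreasing, so $\rho$ is increasing. The seller always offers $p$, and state $i$ accepts if and only if $p\le\rho_i$. Then (E2) holds.

Put $\underline C=v-(v_d-p)\mathbf 1$. By (2.2), $\underline C\le p\wedge R(\underline C)$, and therefore $C\ge\underline C$. In particular $\rho_d\ge C_d\ge p$, so state $d$ accepts.

Let $\tau'$ be the first date at which the state is $d$. After every history of the plan,

$$V\ge p\,\min_i\mathbb E[\delta^{\tau'}\mid X_0=i].$$

As $\Delta\to0$, we have $\tau'\Delta\to T_d$ almost surely. So the right side converges to $pH>w_0$. ∎

For an irreducible chain $H>0$, and $H$ does not depend on $w$. Part (ii) then makes every constant price in $(w_0/H,\,v_d]$ credible, and the lower end of this range tends to zero with the gap.

**Remark 6.3** (*Cases not covered*). For an irreducible chain with two states, the conjecture for pessimistic equilibria holds if $q\le rw_0/(3w_1)$ and fails if $q>rw_0/(w_1-w_0)$. We do not determine the exact boundary between these bounds. If state $0$ is transient and $s\ge1$, Theorem 5.2(ii) disproves (1.1), but we obtain neither failure at each individual prior nor a Coasian equilibrium. Non-monotone chains and infinite state spaces are not treated.
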